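\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\refstepcounter{subsection}{\bf \thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\noindent {\em Proof. }}
\newcommand{\epf}{\qed \vspace{6pt}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\pagestyle{plain}
\title{Twelve branch points and the resolvent cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

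\begin{abstract}
Vakil proved that three moduli spaces attached to twelve points of
$\proj^1$ are isomorphic: those of $(\AAA)$ rational elliptic
fibrations, $(\BBB)$ expressions of a degree 12 form as a cube plus a
square, and $(\EEE)$ genus 4 triple covers given by a
theta-characteristic. He also proved that the genus 3 quadruple covers
which are $(\CCC)$ canonical or $(\DDD)$ hyperelliptic form finite
\'etale covers of this space, of degrees 120 and 135.

We give a short proof based on the resolvent cubic. A count of
transpositions shows that each triple cover is the resolvent of 255
quadruple covers. Over $\EEE$, the identity $\sum 1/P'(x_i)=0$ for the
roots of a cubic $P$ forces each of them to be canonical or
hyperelliptic, and Descartes' solution of the quartic matches the
canonical ones with the 120 odd theta-characteristics.
\end{abstract}
\maketitle
\tableofcontents

{\parskip=6pt

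\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{v}
(Theorem 2.12 there, Theorem \ref{main} below). The original proof
builds a rational surface from each of three kinds of branched cover,
inverts each construction by a computation in the Picard group of the
surface, and reads off the degrees from the $E_8$ Mordell-Weil lattice
and its Weyl group. Other approaches to parts of the theorem use Prym
varieties, cubic symmetroids, or the structure theory of quadruple
covers. These, and our debts to them, are discussed in Section
\ref{earlier}.

We use instead one map between Hurwitz schemes, induced by the
homomorphism $S_4\to S_3$. It is automatically finite and \'etale, so
it is enough to sort the points of its fibers. This takes Riemann-Roch
and a little algebra with the roots of a quartic. Surfaces enter only
through the Weierstrass equation, which identifies $\AAA$ with $\BBB$.

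\epoint{Outline of the paper}
Section \ref{defs} defines the spaces, states the three standard facts
we quote, and reduces the theorem to five propositions. The
isomorphisms are proved in Section \ref{triple}. Section
\ref{resolvent} shows that $\CCC\cup\DDD$ has degree 255 over $\EEE$;
the key step is Proposition \ref{conic}. Section \ref{theta} shows
that $\CCC$ has degree 120.

\section{Definitions and Results}
\label{defs}

The ground field $k$ is algebraically closed, of characteristic other
than 2 and 3. The line $\proj^1$ is fixed, and all isomorphisms are
taken over it; in the language of \cite{v}, everything is framed.
Given an affine coordinate $t$, we identify binary forms of degree $m$
with polynomials in $t$ of degree at most $m$. Let
$U\subset\Sym^{12}\proj^1$ be the open set of twelve distinct points.

\bpoint{Elliptic fibrations and weighted projective space}
Let $\AAA$ be the moduli space of smooth rational elliptic surfaces
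over $\proj^1$, with a section, whose singular fibers are twelve
irreducible nodal curves. Every such fibration has the automorphism
$-1$; as the comparison with the scheme $\BBB$ requires, we mean the
coarse moduli space.

Let $\tilde\BBB$ be the space of pairs $(f,g)$ of binary forms of
degrees 4 and 6 such that $4f^3+27g^2$ has twelve distinct roots. (The
constants can be absorbed into $f$ and $g$.) Let $\BBB$ be its
quotient by $(f,g)\mapsto(\lambda^2f,\lambda^3g)$, an open subset of a
weighted projective space. Neither $f$ nor $g$ can be zero, so the
action is free, and $\BBB$ is smooth and irreducible of dimension 11.

\bpoint{Branched covers}
For $n=3,4$, let $\HH_n$ be the Hurwitz scheme of smooth connected
degree $n$ covers of $\proj^1$, simply branched over twelve points. We
write $T$ for a point of $\HH_3$ and $Q$ for a point of $\HH_4$; these
curves have genus 4 and 3. The pullback of $\oh_{\proj^1}(1)$ is
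called $\theta$ on $T$ and $L$ on $Q$. Define reduced subschemes
\begin{align*}
\CCC&=\{Q\in\HH_4 : L\cong K_Q\},\\
\DDD&=\{Q\in\HH_4 : Q\text{ is hyperelliptic}\},\\
\EEE&=\{T\in\HH_3 : \theta^2\cong K_T\}.
\end{align*}
All three are closed: $\CCC$ and $\EEE$ by semicontinuity, and $\DDD$
because the hyperelliptic locus is closed in $\mathcal M_3$.

\bpoint{Standard facts}
Apart from the basic theory of curves, we quote the following.
\begin{itemize}
\item[(H)] {\em Hurwitz schemes} (\cite{f}; \cite{sga}, Exp.\ XIII).
For $n=3,4$, the scheme $\HH_n$ is a fine moduli space, finite and
\'etale over $U$. Monodromy identifies each fiber with the set of
12-tuples of transpositions that have product 1 and generate $S_n$, up
to simultaneous conjugation.
\item[(W)] {\em Weierstrass form} (\cite{d}; \cite{mi}, Lectures
II--IV). Over a $k$-scheme $S$, a flat proper family of integral
curves of arithmetic genus 1, with a section in the smooth locus, has
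an equation $w^2=x^3+fx+g$. Here $f\in H^0(N^4)$ and $g\in H^0(N^6)$
for a line bundle $N$, and $(N,f,g)$ is unique up to isomorphism. The
singular fibers lie over the zeros of $4f^3+27g^2$. For $S=\proj^1$,
these zeros are simple if and only if the surface is smooth and its
singular fibers are nodal; it is then rational if and only if
$\deg N=1$.
\item[(T)] {\em Theta-characteristics} (\cite{mt}). A smooth curve of
genus $\gamma$ has exactly $2^{\gamma-1}(2^\gamma-1)$ line bundles
$\eta$ with $\eta^2\cong K$ and $h^0(\eta)$ odd. For $\gamma=4$ this
number is 120.
\end{itemize}

\epoint{Two consequences of full monodromy}
\label{mono}
Since the monodromy group is $S_n$, our covers have no non-trivial
automorphisms, and their function fields have no subfields strictly
between $k(t)$ and the whole field.

It follows that $\CCC\cap\DDD=\emptyset$. Indeed, if $u$ is a function
of degree 2 on $Q$, then all ratios of regular differentials lie in
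$k(u)$, so $L\cong K_Q$ would give
$k(t)\subsetneq k(u)\subsetneq k(Q)$.

\bpoint{The resolvent}
The {\em sheets} of a cover are the $k(t)$-embeddings of its function
field in a Galois closure; over $\mathbb C$ one may think of local
branches. A subscript on a function denotes its value on a sheet.

Number the sheets of $Q\in\HH_4$ by $0,1,2,3$. The action of $S_4$ on
the three partitions
$$01|23,\qquad 02|13,\qquad 03|12$$
gives a surjection $S_4\to S_3$, and hence a connected triple cover
$\rho(Q)$, the {\em resolvent} of $Q$. Its $i$th sheet is the
partition $0i|jl$. Here and below, $\{i,j,l\}=\{1,2,3\}$.

\'Etale locally near a branch point, $Q$ is a double cover together
with two unramified sheets, and $\rho(Q)$ is the same double cover
together with one unramified sheet. This description applies equally
to the universal cover of $\proj^1\times\HH_4$. So we have a morphism
$\rho:\HH_4\to\HH_3$ over $U$.

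\tpoint{Theorem (Vakil)}
\label{main}
{\em The spaces $\AAA$, $\BBB$ and $\EEE$ are naturally isomorphic.
The resolvent restricts to finite \'etale morphisms
$\CCC\to\EEE\cong\AAA$ of degree $120$ and $\DDD\to\EEE\cong\AAA$ of
degree $135$.}

\bpf
The isomorphisms are Proposition \ref{ABE}; in particular $\EEE$ is
smooth. By Proposition \ref{count}, $\rho^{-1}(\EEE)$ is finite
\'etale of degree 255 over $\EEE$, and hence reduced. By Propositions
\ref{into} and \ref{conic}, it is the union of $\CCC$ and $\DDD$.
These are closed and disjoint, so each is finite \'etale over $\EEE$.
By Proposition \ref{odd}, $\CCC$ has degree 120, which leaves 135 for
$\DDD$.
\epf

By construction, all the maps commute with the maps to $U$ and with
the action of $PGL(2)$. Thus the five spaces have the same image
$\ZZZ\subset U$. It is an irreducible divisor, since $\EEE\cong\BBB$
is finite over $U$.

\section{Triple covers and Weierstrass equations}
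\label{triple}

Let $P=x^n+c_1x^{n-1}+\dots+c_n$, where $c_a$ is a binary form of
degree $ma$, and $(n,m)$ is $(3,2)$ or $(4,1)$. The equation $P=0$
defines a curve $V(P)$ in the total space of $\oh_{\proj^1}(m)$. In
both cases the discriminant of $P$ is a form of degree
$mn(n-1)=12$.

\tpoint{Lemma}
\label{disc}
{\em If the discriminant of $P$ has twelve distinct roots, then
$V(P)$ is a point of $\HH_n$, branched at those roots.}

\bpf
The order of the discriminant at $b\in\proj^1$ is $r+2\delta$, where
$r$ is the total ramification over $b$ of the normalization of $V(P)$,
and $\delta$ is the colength over $b$ of $\oh_{V(P)}$ in its
normalization. So $\delta=0$ everywhere, and $r=1$ at each root. If
$V(P)$ were disconnected, $P$ would factor, and its discriminant would
be divisible by the square of the resultant of the factors, a form of
positive degree.
\epf

\epoint{New sections}
\label{new}
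For $T\in\HH_3$, call a section of $\theta^2$ {\em new} if it is not
in the three-dimensional space of sections pulled back from $\proj^1$.
By Riemann-Roch, $h^0(\theta^2)$ is 4 if $\theta^2\cong K_T$ and 3
otherwise. Hence {\em $T\in\EEE$ if and only if $T$ has a new
section.}

A new section $x$ generates $k(T)$ over $k(t)$, so its characteristic
polynomial $P$ has non-zero discriminant. This discriminant has degree
12 and vanishes at the twelve branch points, so its roots are
distinct. By Lemma \ref{disc}, {\em $x$ identifies $T$ with $V(P)$.}
In particular, $x$ vanishes at no more than one point of each fiber.

\tpoint{Proposition}
\label{ABE}
{\em Sending $(f,g)$ to the surface $w^2=x^3+fx+g$ and to the curve
$x^3+fx+g=0$ defines isomorphisms $\BBB\cong\AAA$ and
$\BBB\cong\EEE$.}

\bpf
By (W), the fibrations in $\AAA$ are exactly those with $N=\oh(1)$ and
$(f,g)\in\tilde\BBB$. Applied over $\proj^1\times S$, (W) says that a
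family of them is given locally on $S$ by a map $S\to\tilde\BBB$,
unique up to $(f,g)\mapsto(\mu^4f,\mu^6g)$ with $\mu$ a unit. So the
coarse moduli space is $\BBB$.

By Lemma \ref{disc} and Section \ref{new}, the curves $V(x^3+fx+g)$
define a morphism $\BBB\to\EEE$. Conversely, as $\EEE$ is reduced, the
four-dimensional spaces $H^0(T,\theta^2)$ form a vector bundle on
$\EEE$. The trace maps it onto $H^0(\proj^1,\oh(2))$, with kernel a
line bundle. A local generator $x$ of the kernel is new at each point,
so its characteristic polynomial is $x^3+fx+g$ with
$(f,g)\in\tilde\BBB$. Replacing $x$ by $\lambda x$ replaces $(f,g)$ by
$(\lambda^2f,\lambda^3g)$. We obtain a morphism $\EEE\to\BBB$, inverse
to the first by Section \ref{new}.
\epf

\section{The 255 quadruple covers with a given resolvent}
\label{resolvent}

\tpoint{Proposition}
\label{count}
{\em The morphism $\rho:\HH_4\to\HH_3$ is finite \'etale of degree
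$255$.}

\bpf
Both schemes are finite \'etale over $U$, so $\rho$ is finite
\'etale. Let $T$ have monodromy $(\tau_1,\dots,\tau_{12})$. This tuple
has trivial centralizer in $S_3$. So by (H), the points of
$\rho^{-1}(T)$ are its lifts to tuples of transpositions that have
product 1 and generate $S_4$, up to conjugation by the four-element
kernel of $S_4\to S_3$.

Each $\tau_a$ lifts to two transpositions. Choose $a$ with
$\tau_a\ne\tau_{a+1}$. After relabelling, their lifts are $(01),(23)$
and $(02),(13)$. The four products are 3-cycles with different fixed
points, so they are the four elements of $S_4$ above
$\tau_a\tau_{a+1}$. Hence the other ten lifts may be chosen freely,
and the condition that the product be 1 then determines these two.
This gives $2^{10}$ tuples.

A subgroup that is generated by transpositions and maps onto $S_3$ is
either $S_4$ or the stabilizer of a sheet. Each of the four
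stabilizers maps isomorphically to $S_3$, and so contains exactly one
of our tuples. The kernel acts freely on the others, as $S_4$ has
trivial center. The degree is therefore $(2^{10}-4)/4=255$.
\epf

\epoint{The resolvent cubic}
If $u_0,\dots,u_3$ are the roots of
$p_0u^4+p_1u^3+p_2u^2+p_3u+p_4$, then the three quantities
$y_i=-p_0(u_0+u_i)(u_j+u_l)$ are the roots of the classical cubic
\begin{equation}
\label{cubic}
y^3+2p_2y^2+(p_2^2+p_1p_3-4p_0p_4)\,y+(p_1p_2p_3-p_1^2p_4-p_0p_3^2).
\end{equation}
The quartic and the cubic have the same discriminant, because
\begin{equation}
\label{diff}
y_i-y_j=p_0(u_0-u_l)(u_i-u_j).
\end{equation}

\tpoint{Proposition}
\label{into}
{\em If $Q\in\CCC\cup\DDD$, then $\rho(Q)\in\EEE$.}

\bpf
If $Q\in\CCC$, then $h^0(L)=3$, so $L$ has a non-zero section $u$ of
trace zero, unique up to a scalar. If $Q\in\DDD$, let $u$ be a
function of degree 2. In either case $u\notin k(t)$, so
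$k(Q)=k(t,u)$ by Section \ref{mono}. Thus $u$ satisfies an irreducible
equation $\sum p_au^{4-a}=0$ whose coefficients are binary forms. In
the first case $\deg p_a=a$, with $p_0=1$ and $p_1=0$. In the second
case every $p_a$ has degree $[k(Q):k(u)]=2$.

Since $y_i$ depends only on the partition $0i|jl$, the $y_i$ are the
values of a rational function $y$ on $\rho(Q)$. In both cases the
coefficients of the monic cubic (\ref{cubic}) are forms of degrees 2,
4 and 6, so $y$ is a regular section of $\theta^2$. The $y_i$ are
distinct by (\ref{diff}), so $y$ is new.
\epf

\tpoint{Proposition}
\label{conic}
{\em If $\rho(Q)\in\EEE$ and $Q\notin\CCC$, then $Q$ is
hyperelliptic.}

\bpf
We write down a conic containing the canonical image of $Q$. Choose
$t$ so that $\infty$ is not a branch point. Let $x$ be a new section
on $T=\rho(Q)$, and put $d_i=(x_i-x_j)(x_i-x_l)$. Then $d_i\neq0$, and
\begin{equation}
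\label{euler}
\frac1{d_1}+\frac1{d_2}+\frac1{d_3}=0.
\end{equation}

Let $\omega=w\,dt$ be a regular differential on $Q$. Its trace is a
regular differential on $\proj^1$, so $w_0+w_1+w_2+w_3=0$. Put
$s_i=w_0+w_i=-(w_j+w_l)$. Then $s_i^2$ depends only on the partition
$0i|jl$, so
$$q(\omega)=d_1s_1^2+d_2s_2^2+d_3s_3^2$$
is invariant under monodromy, and lies in $k(t)$. We check that it has
no poles.
\begin{itemize}
\item At a finite point that is not a branch point, every term is
regular.
\item At $\infty$, each $d_i$ has a pole of order at most 4, and each
$s_i$ has a zero of order at least 2.
\item At a branch point $b$, label the sheets so that 0 and 1 come
together, and give $t-b$ order 1. Then $w_0$ and $w_1$ have order at
least $-1/2$, while $w_2$ and $w_3$ are regular. So
$s_1=-(w_2+w_3)$ is regular, and $s_2^2$ and $s_3^2$ have order at
least $-1$. Sheets 2 and 3 of $T$ come together, so $d_2$ and $d_3$
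vanish. Hence the order of $q(\omega)$ is an integer greater than
$-1$.
\end{itemize}
Therefore $q(\omega)$ is a constant. In other words, $q$ is a
quadratic form on the three-dimensional space $H^0(Q,K_Q)$, and it can
be computed on any unramified finite fiber.

Fix a general point of $Q$, and label the fiber through it so that the
point lies on sheet 0. On this fiber the $d_i$ are non-zero scalars,
and the $w_a$ and $s_i$ are linear forms on $H^0(Q,K_Q)$, with
$$2w_0=s_1+s_2+s_3.$$
If all the $s_i$ vanish on $\omega$, then so do all the $w_a$. Then
$\omega$ is a section of $K_Q\otimes L^{-1}$, a non-trivial line
bundle of degree 0, so $\omega=0$. Thus $s_1,s_2,s_3$ is a basis of
$H^0(Q,K_Q)^\vee$. It follows that $q$ is non-degenerate, with dual
form $q^\vee(\sum a_is_i)=\sum a_i^2/d_i$. By (\ref{euler}),
$q^\vee(w_0)=0$.

But $[w_0]$ is the image of our point under the canonical map, and
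$q^\vee$ does not depend on the point. So the canonical image of $Q$
lies on the conic $q^\vee=0$. For a non-hyperelliptic curve of genus 3
it would be a smooth quartic.
\epf

\section{Canonical covers and odd theta-characteristics}
\label{theta}

\tpoint{Proposition}
\label{odd}
{\em Let $T\in\EEE$. The covers $Q\in\CCC$ with $\rho(Q)=T$ correspond
bijectively to the odd theta-characteristics of $T$. Hence there are
$120$ of them.}

\bpf
Let $Y$ be the set of new sections of $\theta^2$, up to scalars, whose
norm (a binary sextic) is a square. We match both sets with $Y$.

Let $Q\in\CCC$ have resolvent $T$; the identification of $\rho(Q)$
with $T$ is unique by Section \ref{mono}. The proof of Proposition
\ref{into} gives a generator $u$ of $k(Q)$ and a new section $y$ on
$T$, each determined up to a scalar, with $y_i=(u_0+u_i)^2$. Their
characteristic polynomials are
\begin{gather}
u^4+p_2u^2+p_3u+p_4, \label{des4}\\
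y^3+2p_2y^2+(p_2^2-4p_4)\,y-p_3^2. \label{des3}
\end{gather}
The norm of $y$ is $p_3^2$, so $y\in Y$.

Conversely, the characteristic polynomial of any $y\in Y$ can be
written in the form (\ref{des3}), uniquely up to the sign of $p_3$.
Its discriminant has twelve distinct roots (Section \ref{new}), and is
also the discriminant of (\ref{des4}). By Lemma \ref{disc},
(\ref{des4}) defines a point $Q$ of $\HH_4$. This is a smooth plane
quartic projected from a point not on it, so $Q\in\CCC$. Its resolvent
is the curve (\ref{des3}), which is $T$. Rescaling $y$ or changing the
sign of $p_3$ only rescales $u$. The two constructions are inverse to
each other. In particular $Y$ is finite, by Proposition \ref{count}.

The divisor of the norm of $y$ is the pushforward of the divisor of
$y$, and a new section vanishes at no more than one point of each
fiber. So a new section has square norm if and only if its divisor has
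the form $2D$. Next, every fiber of $T$ contains an unramified point,
so a sum of two fibers has the form $2D$ only if both equal $D$. Thus
a section with divisor $2D$ is new exactly when $D$ is not a fiber.
Since $\theta^2\cong K_T$, we may identify $Y$ with
$$\{D\ge0 \;:\; 2D\sim K_T,\ D\text{ is not a fiber}\}.$$
Because this set is finite, the projective space $|\theta|$ consists
of the fibers alone, and every other theta-characteristic $\eta$ has
$h^0(\eta)\le1$. So $\theta$ is even, and $D\mapsto\oh(D)$ is a
bijection from $Y$ to the odd theta-characteristics. There are 120 of
these by (T).
\epf

This completes the proof of Theorem \ref{main}.

\section{Earlier results}
\label{earlier}

The correspondences above are known. What we offer is the route
through them, and especially the direct proof of Proposition
\ref{conic}. No result cited in this section was used in the proof.

\epoint{Descartes and Coble}
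The passage from (\ref{des4}) to (\ref{des3}) is Descartes' method for
the quartic. The link between odd theta-characteristics of $T$ and
plane quartics with a point of the plane appears in Coble's book
\cite{co}. See \cite{v}, Section 7, for this and for the contributions
of Zeuthen and Zariski.

\epoint{Vakil}
The picture of 255 covers splitting as $120+135$ according to parity
is taken from \cite{v}, Section 4. There it is deduced from the main
theorem; we have reversed the order. Proposition 4.1 of \cite{v} shows
that the morphisms of that paper are given by the resolvent, so they
agree with ours. The degree count in Proposition \ref{into} is the
classical one recalled in \cite{v}, Section 5, where it is remarked
that the formulas do not make the numbers 120 and 135 evident.

Our set $Y$ is, in other coordinates, the set of pairs of opposite
minimal sections of the elliptic fibration, in the polynomial form
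used by Shioda \cite{s}. Agostini et al.\ \cite{a} use the normal form
(\ref{des4}) and the tritangent planes of $T$ to compute the 120
quartics. They take the number 120 from \cite{v} and confirm it
numerically.

\epoint{Recillas and Mumford}
Recillas \cite{r} identifies $\rho^{-1}(T)$ with the set of connected
\'etale double covers of $T$, and the Jacobian of $Q$ with the Prym
variety. Proposition \ref{count} is the numerical part of this. The
counterpart of Proposition \ref{conic} for Pryms is Mumford's
criterion \cite{mp} for the Prym of a genus 4 curve to be a
hyperelliptic Jacobian, proved by studying singularities of the theta
divisor. Bruin and Sert\"oz \cite{bs} describe the correspondence
through cubic symmetroids, referring to \cite{v} and to Del Pezzo
surfaces for the odd case. Kulkarni and Vemulapalli \cite{kv} treat
the even case by symmetric determinantal representations.

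\epoint{Casnati and Wood}
Casnati \cite{ca} relates the resolvent to the rank 2 bundle of conics
through the fibers of a quadruple cover; see also Deopurkar and Patel
\cite{dp}, who study the resolvent as a map of Hurwitz spaces.
Propositions \ref{into} and \ref{conic} can be derived from that
structure theory. Our $q^\vee$ is an explicit formula for the one
conic that is needed, in the spirit of the Galois-theoretic syzygies
of \cite{cvz}. The arithmetic analogue, which also guided us, is
Wood's theorem \cite{w} that binary quartic forms correspond to
quartic rings with monogenic cubic resolvent.

\section{Further questions}

\epoint{The degree of $\ZZZ$}
Separately from its main theorem, \cite{v} shows that $\BBB\to\ZZZ$ is
birational, and then deduces from an earlier enumeration of quartics
that $\ZZZ$ has degree 3762. We have not reproved these two results.
Is there an equally short computation of that degree on $\HH_3$?

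\epoint{Reading the type from the monodromy}
Proposition \ref{count} lists the 255 covers as tuples of
transpositions, but our proof does not say which 120 of the tuples are
canonical. A direct rule would remove the need for (T).

}

\end{document}
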